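\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Period lattices and bielliptic curves $X_0^*(N)$ of square-free level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\New}{\operatorname{New}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bars and Gonz\'alez found the $19$ square-free levels $N$ for which
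$X_0^*(N)$ is a bielliptic curve of genus $\geq 2$, together with the
automorphism groups of these curves. We give a short proof of their theorem.
An exact formula for the degrees of the elliptic quotients of $X_0^*(N)$
reduces the classification to reading one table of $36$ elliptic curves, taken
from Cremona's tables. No equation of any curve $X_0^*(N)$ of genus $\geq 2$
is needed.
\end{abstract}

\section{Introduction}

A curve of genus at least two is called bielliptic when it is a double cover
of an elliptic curve, and the involution of such a cover is called a
bielliptic involution. The arithmetic interest of this notion comes from a
theorem of Harris and Silverman \cite{HS}: the curves of genus at least two
having infinitely many quadratic points over some number field are the
hyperelliptic ones and the bielliptic ones.

For the modular curves $X_0(N)$, these two classes were determined by Ogg
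\cite{Ogg} and Bars \cite{Ba}, respectively. Let $X_0^*(N)$ be the quotient of
$X_0(N)$ by its Atkin-Lehner group, with $N$ square-free. Hasegawa and
Hashimoto \cite{HH} settled the hyperelliptic case, and Baker and Hasegawa
\cite{BH} computed $\Aut(X_0^*(N))$ for $N$ prime. The bielliptic case is the
main theorem of \cite{BG}, and the purpose of this note is to prove it in a
simpler way.

\begin{teo}[Bars--Gonz\'alez]\label{main}
Among the curves $X_0^*(N)$ of genus $\geq 2$ with $N$ square-free, the
bielliptic ones are exactly those of the following levels:
$$
\begin{array}{c|l}
\text{genus} & N\\ \hline
2 & 106,\ 122,\ 129,\ 158,\ 166,\ 215,\ 390\\
3 & 178,\ 183,\ 246,\ 249,\ 258,\ 290,\ 303,\ 318,\ 430,\ 455,\ 510\\
4 & 370
\end{array}
$$
The group $\Aut(X_0^*(N))$ is isomorphic to $(\Z/2\Z)^2$ for the levels in
the first row, and to $\Z/2\Z$ for those in the other two rows.
\end{teo}

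The proof in \cite{BG} starts from more than a hundred pairs formed by a level
and a possible elliptic quotient. These pairs go through two sieves based on
point counts over finite fields. The $34$ nonhyperelliptic levels that survive
are then decided by computing equations of their canonical models.

Here we compute the degree of each elliptic quotient instead. Let $f$ be a
newform of level $M\mid N$ with rational coefficients, fixed by all
Atkin-Lehner involutions. Let $D_f$ be its modular degree and $n(M)$ the number
of primes dividing $M$. The form $f$ gives a differential on $X_0^*(N)$, and
integrating it modulo its periods gives a map onto an elliptic curve. We show
that, for $M<N$, this map has degree
\begin{equation}\label{intro}
\frac{D_f}{2^{n(M)}}\prod_{p\mid N/M}\bigl(p+1+a_p(f)\bigr)\,.
\end{equation}
A similar formula holds for $M=N$. Asking for the degree to be $2$ produces
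the $19$ levels, excludes all the others, and counts the bielliptic
involutions. The automorphism groups follow easily from this count.

The closest earlier work is that of Assaf, Hashimoto and Shnidman
\cite[Proposition 4.2]{AHS}. They attach to $f$ a map from $X_0^*(N)$ to an
elliptic curve and compute its degree. They observe that this explains why
bielliptic curves are so frequent in low genus, and they classify the elliptic
triple covers. Degrees of sums of degeneracy maps on $X_0(N)$ had been
expressed through Hecke eigenvalues by Derickx and Orli\'c \cite{DO}. The
question of whether these sums account for all maps to an elliptic curve is
studied in \cite{DO,JK,DJKO}, and in \cite{DO,DJKO} the answer is combined with
Ogg's bound to obtain classifications. Thus, neither the product in
(\ref{intro}) nor this strategy is ours. To turn the product into a
\emph{necessary} condition for biellipticity, we must know that the map does
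not factor through an isogeny, even one of degree $2$. We obtain this from
Ihara's lemma and an elementary remark on the Fricke involution
(Lemmas \ref{fricke} and \ref{lattice}).

The proof is not free of numerical data. Like the one in \cite{BG}, it quotes
Cremona's tables of elliptic curves and modular degrees, as well as the known
facts on genera and hyperellipticity that are collected in the Appendix.

\section{Preliminary results}

All levels are square-free, and curves are considered over $\C$ unless we say
otherwise. We write $n(N)$ for the number of prime factors of $N$, $g_N^*$ for
the genus of $X_0^*(N)$, and $\psi(N)=\prod_{p\mid N}(p+1)$. The curve
$X_0^*(N)$ is uniformized by the group $\Gamma_0^*(N)$ of the matrices of
determinant $1$ of the form
$$
\frac1{\sqrt Q}\mat{Qa}{b}{Nc}{Qd}\,,\qquad Q\mid N\,,\quad a,b,c,d\in\Z\,.
$$
We say that such a matrix has type $Q$. It induces the Atkin-Lehner involution
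$w_Q$, and these involutions form the group
$B(N)=\Gamma_0^*(N)/\Gamma_0(N)\simeq(\Z/2\Z)^{n(N)}$. We put
$W_N=\frac1{\sqrt N}\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$.

For a cusp form $h$ of weight two, set $\omega_h=2\pi i\,h(z)\,dz$. Let
$\New_M^*$ be the set of normalized newforms $f\in S_2(\Gamma_0(M))$ fixed by
$B(M)$, that is, such that $a_p(f)=-1$ for all $p\mid M$. We call $f$ rational
when its Fourier coefficients lie in $\Q$. For $f\in\New_M^*$ and $M\mid N$,
put
$$
f_N(z)=\sum_{d\mid N/M}d\,f(dz)\,.
$$
By Atkin-Lehner theory \cite{AL}, the $\omega_{f_N}$, with $M\mid N$ and
$f\in\New_M^*$, are a basis of the regular differentials on $X_0^*(N)$.

\begin{lema}[cf.\ {\cite[\S2]{BH}}]\label{signs}
An automorphism of $X_0^*(N)$ multiplies each $\omega_{f_N}$ by a sign, and
Galois conjugate newforms get the same sign. If $g_N^*\geq2$, this embeds
$\Aut(X_0^*(N))$ in $\{\pm1\}^{g_N^*}$.
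\end{lema}

\begin{pf}
Since $\Jac(X_0^*(N))$ is semistable over $\Q$, all its endomorphisms are
defined over $\Q$ (Ribet \cite{Ri1}). Each Galois orbit of newforms occurs once
in the above basis. Hence, the endomorphism algebra is the product, over these
orbits, of the totally real coefficient fields $K_f$. An element $x\in K_f$ acts
on the differential attached to $f^\sigma$ as multiplication by $\sigma(x)$.
The only roots of unity in $K_f$ are $\pm1$. Finally, in genus $\geq2$ the
automorphism group acts faithfully on differentials.
\end{pf}

For $h\in S_2(\Gamma_0(N))^{B(N)}$ and $\gamma\in\Gamma_0^*(N)$, define
$$
I_h(z)=\int_{i\infty}^z\omega_h\,,\qquad P_h(\gamma)=I_h(\gamma z)-I_h(z)\,.
$$
The period $P_h(\gamma)$ does not depend on $z$, and
$P_h\colon\Gamma_0^*(N)\to\C$ is a homomorphism. In particular,
\emph{$P_h$ vanishes on the matrices of trace zero}, because they have finite
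order. Put
$$
\Lambda(h)=P_h(\Gamma_0(N))\,,\qquad \Lambda^*(h)=P_h(\Gamma_0^*(N))\,,
$$
so that $\Lambda(h)\subseteq\Lambda^*(h)\subseteq\frac12\Lambda(h)$.

Let $f\in\New_M^*$ be rational. Then $\Lambda(f)$ is a lattice,
$E_f=\C/\Lambda(f)$ is the optimal elliptic curve attached to $f$, and $I_f$
induces the modular parametrization $X_0(M)\to E_f$. This map is defined over
$\Q$, and we denote its degree by $D_f$. For $M\mid N$, the group
$\Lambda^*(f_N)$ is also a lattice (Lemma \ref{lattice} will identify it when
$M<N$), and $I_{f_N}$ induces a morphism
$$
\pi_{N,f}\colon X_0^*(N)\longrightarrow\C/\Lambda^*(f_N)\,.
$$
We denote its degree by $\delta(N,f)$.

\begin{lema}\label{criterion}
If $g_N^*\geq2$, the bielliptic involutions of $X_0^*(N)$ are in bijection
with the rational newforms $f\in\bigcup_{M\mid N}\New_M^*$ such that
$\delta(N,f)=2$.
\end{lema}

\begin{pf}
Let $u$ be a bielliptic involution, with quotient map
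$\pi\colon X_0^*(N)\to\C/L$. The differentials fixed by $u$ form a line. By
Lemma \ref{signs}, it is spanned by a single $\omega_{f_N}$, and $f$ is equal
to all its conjugates. After rescaling $L$ and composing with a translation,
$\pi$ is induced by $I_{f_N}$. Therefore, $\Lambda^*(f_N)\subseteq L$ and
$2=\delta(N,f)\,[L:\Lambda^*(f_N)]$. Since $g_N^*\geq2$, we have
$\delta(N,f)\neq1$. Thus, $\delta(N,f)=2$ and $\pi=\pi_{N,f}$, so $f$ determines
$u$. Conversely, if $\delta(N,f)=2$, the involution of the double cover
$\pi_{N,f}$ is bielliptic and fixes $\omega_{f_N}$.
\end{pf}

Next, we determine $\Lambda^*(f_N)$. Given a prime $p$ and a matrix
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, write
$\gamma'=\left(\begin{smallmatrix}a&pb\\c/p&d\end{smallmatrix}\right)$, so that
$p\cdot\gamma(z)=\gamma'(pz)$. We use the following classical result.

\begin{lema}[Ihara {\cite[Lemma 3.2]{Ih}}; see {\cite[\S4]{Ri2}}]\label{ihara}
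Let $p\nmid N$ be a prime. For $\gamma\in\Gamma_1(N)$, let
$[\gamma]\in H_1(X_1(N),\Z)$ be the class of a path from $z$ to $\gamma z$.
Then the map
$$
\Gamma_1(N)\cap\Gamma_0(p)\longrightarrow H_1(X_1(N),\Z)^2\,,\qquad
\gamma\longmapsto([\gamma],[\gamma'])\,,
$$
is surjective.
\end{lema}

The analogous statement for $\Gamma_0(N)$ is false in general. However, the
periods of our forms do not distinguish the two groups.

\begin{lema}\label{fricke}
If $h\in S_2(\Gamma_0(N))^{B(N)}$, then $P_h(\Gamma_1(N))=\Lambda(h)$.
\end{lema}

\begin{pf}
The lower right entry identifies $\Gamma_0(N)/{\pm\Gamma_1(N)}$ with
$(\Z/N\Z)^\times/\{\pm1\}$. Since $P_h(-1)=0$, it is enough to find a matrix
with period $0$ in each class. Represent the class by an integer $d_0$ prime to
$4N$. The Kronecker symbol $\chi=\left(\frac{-4N}{\cdot}\right)$ is an odd
character modulo $4N$. Hence, changing the sign of $d_0$ if necessary, we can
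assume $\chi(d_0)=1$. By Dirichlet's theorem, there is a prime
$d\equiv d_0\pmod{4N}$. Then $-N$ is a nonzero square modulo $d$, and so
$ad-Nb^2=1$ for some integers $a,b$. The matrix
$$
\gamma=\mat{a}{b}{Nb}{d}\qquad\text{satisfies}\qquad
\gamma\,W_N=\frac1{\sqrt N}\mat{Nb}{-a}{Nd}{-Nb}\,,
$$
and lies in the given class. Both $W_N$ and $\gamma W_N$ have trace zero.
Therefore, $P_h(\gamma)=0$.
\end{pf}

\begin{lema}\label{lattice}
Let $f\in\New_M^*$ and $M\mid N$. For every prime $p\nmid N$, one has
$$\Lambda^*(f_{Np})=\Lambda(f_{Np})=\Lambda(f_N)\,.$$
\end{lema}

\begin{pf}
Put $h=f_N$ and $H=f_{Np}$, so that $I_H(z)=I_h(z)+I_h(pz)$. Let
$\gamma\in\Gamma_0^*(Np)$ have type $Q$ with $Q\mid N$. Then $\gamma$ and
$\gamma'$ are both elements of $\Gamma_0^*(N)$ of type $Q$. Hence,
$\gamma\gamma'\in\Gamma_0(N)$ and
\begin{equation}\label{periods}
P_H(\gamma)=P_h(\gamma)+P_h(\gamma')=P_h(\gamma\gamma')\in\Lambda(h)\,.
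\end{equation}
These matrices generate $\Gamma_0^*(Np)$ together with $W_{Np}$, whose period is
$0$. Thus, $\Lambda(H)\subseteq\Lambda^*(H)\subseteq\Lambda(h)$.

Now, take $\lambda\in\Lambda(h)$. By Lemma \ref{fricke}, $\lambda$ is the
integral of $\omega_h$ over a class $c\in H_1(X_1(N),\Z)$. By Lemma \ref{ihara},
there is $\gamma\in\Gamma_1(N)\cap\Gamma_0(p)\subseteq\Gamma_0(Np)$ with
$[\gamma]=c$ and $[\gamma']=0$. By (\ref{periods}),
$\lambda=P_H(\gamma)\in\Lambda(H)$.
\end{pf}

For a rational $f\in\New_M^*$ and a prime $p\nmid M$, set
$$
r_f=\frac{D_f}{2^{n(M)}}\,,\qquad m_p=m_p(f)=p+1+a_p(f)\,.
$$
By Hasse's bound, the integer $m_p$ satisfies $m_p\geq(\sqrt p-1)^2>0$.

\begin{prop}\label{degree}
Let $f\in\New_M^*$ be rational and $M\mid N$. Then
$$
\delta(N,f)=
\begin{cases}
r_f\,\prod_{p\mid N/M}m_p & \text{if } M<N\,,\\[4pt]
r_f\,[\Lambda^*(f):\Lambda(f)] & \text{if } M=N\,.
\end{cases}
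$$
In particular, if $\delta(N,f)=2$, then $D_f$ divides $2^{n(M)+1}$.
\end{prop}

\begin{pf}
On any compact Riemann surface, consider the product
$\langle\omega,\eta\rangle=\frac i2\int\omega\wedge\overline\eta$ of regular
differentials. Write $\omega=\omega_{f_N}$, and let $\|f_N\|^2$ be
$\langle\omega,\omega\rangle$ computed on $X_0(N)$. The map $X_0(N)\to X_0^*(N)$
has degree $2^{n(N)}$. Pulling back the area form of $\C$, we get
\begin{equation}\label{area}
\|f_N\|^2=2^{n(N)}\,\delta(N,f)\operatorname{area}(\C/\Lambda^*(f_N))\,,\qquad
\|f\|^2=D_f\operatorname{area}(\C/\Lambda(f))\,.
\end{equation}
This proves the case $M=N$.

For $p\nmid N$, let $\alpha,\beta\colon X_0(Np)\to X_0(N)$ be induced by
$z\mapsto z$ and $z\mapsto pz$. Both maps have degree $p+1$, and
$\alpha_*\beta^*\omega=T_p\,\omega=a_p(f)\,\omega$. Since
$\omega_{f_{Np}}=\alpha^*\omega+\beta^*\omega$, we obtain
$$
\|f_{Np}\|^2=2(p+1)\langle\omega,\omega\rangle
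+2\operatorname{Re}\langle\omega,\alpha_*\beta^*\omega\rangle
=2\,m_p\,\|f_N\|^2\,.
$$
By induction, $\|f_N\|^2=2^{n(N)-n(M)}\|f\|^2\prod_{p\mid N/M}m_p$. When $M<N$,
repeated use of Lemma \ref{lattice} gives $\Lambda^*(f_N)=\Lambda(f)$, and the
formula follows from (\ref{area}). In both cases $\delta(N,f)/r_f$ is an
integer, which yields the last assertion.
\end{pf}

The condition $D_f\mid 2^{n(M)+1}$ does not involve $N$. As in \cite{BG}, we
make it effective by means of Ogg's method.

\begin{lema}\label{bound}
If $f\in\New_M^*$ is rational and $D_f\mid 2^{n(M)+1}$, then $M<4096$.
\end{lema}

\begin{pf}
Let $\ell$ be the least prime not dividing $M$. The supersingular points give
$|X_0(M)(\F_{\ell^2})|\geq(\ell-1)\psi(M)/12$ (see \cite{Ogg} and
\cite[Lemmas 3.20 and 3.21]{BGGP}). The modular parametrization reduces modulo
$\ell$ to a map of degree $D_f$, and $|E_f(\F_{\ell^2})|\leq(\ell+1)^2$. Hence,
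$$
A:=\frac{\psi(M)}{2^{n(M)}}=\prod_{p\mid M}\frac{p+1}2
\ \leq\ \frac{24\,(\ell+1)^2}{\ell-1}\,.
$$
If $\ell\leq7$, then $A\leq256$. Since $210\nmid M$, five prime factors would
give $A\geq378$, which is the value for $2\cdot3\cdot5\cdot11\cdot13$. So
$n(M)\leq4$ and $M<\psi(M)\leq16\cdot256=4096$.

If $\ell$ is $11$ or $13$, then $A\leq392$ and $M=210k$. The primes of $210$
contribute a factor $36$ to $A$. So $k$ is $1$ or a prime $\leq19$, and
$M\leq3990$.

If $\ell\geq17$, then $M$ is divisible by $2310$ and by the prime $p\geq13$
preceding $\ell$. By Bertrand's postulate, $A\geq216\,(p+1)/2>54\,\ell$. This is
impossible, because the upper bound for $A$ is less than $24(\ell+4)$.
\end{pf}

At this point we consult Cremona's tables \cite{Cre}, which contain all optimal
elliptic curves of conductor $M<4096$ with their modular degrees. We keep the
curves such that
\begin{itemize}
\item[(i)] the reduction at every prime $p\mid M$ is non-split multiplicative,
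i.e.\ $a_p=-1$;
\item[(ii)] the modular degree divides $2^{n(M)+1}$.
\end{itemize}
These are the $36$ curves of Table 1. We name each newform by the Cremona label
of its isogeny class. The values $m_p=2(p+1)-|E_f(\F_p)|$ can be checked by hand
from the Weierstrass coefficients, and a dash means that $p\mid M$.

{\footnotesize
$$
\begin{array}[t]{|r|l|c|ccc|}
\hline
f & \text{coefficients of }E_f & D_f & m_2&m_3&m_5\\ \hline\hline
\multicolumn{6}{|c|}{r_f=1/2}\\ \hline
65a & [1,0,0,-1,0] & 2 & 2&2&-\\ \hline\hline
\multicolumn{6}{|c|}{r_f=1}\\ \hline
37a & [0,0,1,-1,0] & 2 & 1&1&4\\
43a & [0,1,1,0,0] & 2 & 1&2&2\\
53a & [1,-1,1,0,0] & 2 & 2&1&6\\
57a & [0,-1,1,-2,2] & 4 & 1&-&3\\
58a & [1,-1,0,-1,1] & 4 & -&1&3\\
61a & [1,0,0,-2,1] & 2 & 2&2&3\\
77a & [0,0,1,2,0] & 4 & 3&1&5\\
79a & [1,1,1,-2,0] & 2 & 2&3&3\\
82a & [1,0,1,-2,0] & 4 & -&2&4\\
83a & [1,1,1,1,0] & 2 & 2&3&4\\
89a & [1,1,1,-1,0] & 2 & 2&3&5\\
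91a & [0,0,1,1,0] & 4 & 1&4&3\\
101a & [0,1,1,-1,-1] & 2 & 3&2&5\\
102a & [1,1,0,-2,0] & 8 & -&-&2\\
118a & [1,1,0,1,1] & 4 & -&3&3\\
123b & [0,-1,1,1,-1] & 4 & 3&-&4\\
131a & [0,-1,1,1,0] & 2 & 3&3&4\\ \hline
\end{array}
\quad
\begin{array}[t]{|r|l|c|ccc|}
\hline
f & \text{coefficients of }E_f & D_f & m_2&m_3&m_5\\ \hline\hline
\multicolumn{6}{|c|}{r_f=1\ \text{(continued)}}\\ \hline
138a & [1,1,0,-1,1] & 8 & -&-&4\\
141d & [0,-1,1,-1,0] & 4 & 3&-&5\\
142b & [1,1,0,-1,-1] & 4 & -&3&4\\
143a & [0,-1,1,-1,-2] & 4 & 3&3&5\\
145a & [1,-1,1,-3,2] & 4 & 2&4&-\\
155c & [0,-1,1,-1,1] & 4 & 3&3&-\\
190b & [1,1,0,2,2] & 8 & -&3&-\\
210d & [1,1,0,-3,-3] & 16 & -&-&-\\
238b & [1,-1,0,2,0] & 8 & -&4&4\\ \hline\hline
\multicolumn{6}{|c|}{r_f=2}\\ \hline
106b & [1,1,0,-7,5] & 8 & -&3&2\\
122a & [1,0,1,2,0] & 8 & -&2&7\\
129a & [0,-1,1,-19,39] & 8 & 3&-&4\\
158b & [1,1,0,-3,1] & 8 & -&3&5\\
166a & [1,1,0,-6,4] & 8 & -&3&4\\
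215a & [0,0,1,-8,-12] & 8 & 3&4&-\\
249b & [1,1,0,2,1] & 8 & 4&-&5\\
370a & [1,-1,0,-5,5] & 16 & -&4&-\\
390a & [1,1,0,-13,13] & 32 & -&-&-\\ \hline
\end{array}
$$
}
$$\text{Table 1}$$

By Proposition \ref{degree} and Lemma \ref{bound}, every $f$ such that
$\delta(N,f)=2$ for some $N$ appears in this table.

\begin{rem}
The curves and their modular degrees are quoted data, and no program has been
run for this note. The list agrees with two earlier ones. The first $27$
newforms are those of the genus one curves $X_0^*(M)$ of \cite{GL} whose
differential is new. The last nine are the entries with $M=N$ in
\cite[Tables 1 and 3]{BG}, where condition {\rm(ii)} is one of the tests applied
to Cremona's data.
\end{rem}

\section{Old case}

We first solve the equation $\delta(N,f)=2$ when the level $M$ of $f$ is
smaller than $N$.

\begin{prop}\label{old}
There are exactly $17$ pairs $(N,f)$ with $M<N$ and $\delta(N,f)=2$, namely:
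$$
\begin{array}{|r|l|}
\hline f & N\\ \hline
43a & 129,\ 215,\ 258,\ 430\\
53a & 106,\ 318\\
61a & 122,\ 183\\
65a & 390,\ 455\\ \hline
\end{array}
\qquad
\begin{array}{|r|l|}
\hline f & N\\ \hline
79a & 158\\
82a & 246\\
83a & 166\\
89a & 178\\ \hline
\end{array}
\qquad
\begin{array}{|r|l|}
\hline f & N\\ \hline
101a & 303\\
102a & 510\\
145a & 290\\
 & \\ \hline
\end{array}
$$
\end{prop}

\begin{pf}
By Proposition \ref{degree}, we must solve $\prod_{p\mid N/M}m_p=2/r_f$ with $f$
in Table 1. Hasse's bound gives $m_p\geq2$ for $p\geq5$, $m_p\geq3$ for
$p\geq7$, and $m_p\geq6$ for $p\geq11$.

If $r_f=2$, all the factors must be $1$, so only the primes $2$ and $3$ can
divide $N/M$. There is no entry $m_p=1$ in this block of the table.

If $r_f=1$, one factor must be $2$ and the others, if any, must be $1$. So only
the primes $2$, $3$ and $5$ can divide $N/M$. The rows containing an entry
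$m_p=2$ give $N/M\in\{3,5,6,10\}$ for $43a$; $N/M\in\{2,6\}$ for $53a$;
$N/M\in\{2,3\}$ for $61a$; $N/M=2$ for $79a$, $83a$, $89a$ and $145a$; $N/M=3$
for $82a$ and $101a$; and $N/M=5$ for $102a$.

If $r_f=1/2$, then $f=65a$ and the product must be $4$. So only the primes $2$,
$3$ and $7$ can divide $N/M$. The curve $y^2+xy=x^3-x$ has $12$ points over
$\F_7$, whence $m_7=4$. Since $m_2=m_3=2$, we get $N/M\in\{6,7\}$.
\end{pf}

\section{New case}

\begin{prop}\label{new}
Assume $g_N^*\geq2$, and let $f\in\New_N^*$ be rational. Then $\delta(N,f)=2$
if, and only if, $f$ is one of
$$106b,\ 122a,\ 129a,\ 158b,\ 166a,\ 215a,\ 249b,\ 370a,\ 390a\,.$$
\end{prop}

\begin{pf}
The levels of the forms in Table 1 with $r_f\leq1$ satisfy $g_N^*=1$ (see the
Appendix). This leaves the nine forms in the statement, which have $r_f=2$. By
Proposition \ref{degree}, it remains to show that $\Lambda^*(f)=\Lambda(f)$ for
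each of them. We use the standard argument with Atkin-Lehner involutions having
fixed points (cf.\ \cite{CE}).

Suppose that $Q\mid N$ and $Qa^2+1=(N/Q)\,c$ for some integers $a,c$. Then
$$
\frac1{\sqrt Q}\mat{Qa}{-1}{Nc}{-Qa}
$$
is an element of $\Gamma_0^*(N)$ of type $Q$ and trace zero, so its period is
$0$. If the involutions $w_Q$ obtained in this way generate $B(N)$, then
$\Lambda^*(f)=\Lambda(f)$. We can always take $(Q,a)=(N,0)$, and the following
pairs complete a system of generators:
$$
\begin{array}{l|l}
N & (Q,a)\\ \hline
106,\ 122,\ 158,\ 166 & (N/2,1)\\
129 & (3,10)\\
215 & (5,19)\\
249 & (83,1)\\
370 & (185,1),\ (74,1)\\
390 & (195,1),\ (65,1),\ (39,1)
\end{array}
$$
This proves the statement.
\end{pf}

Combining Lemma \ref{criterion}, Propositions \ref{old} and \ref{new}, and the
genera in the Appendix, we obtain the first part of Theorem \ref{main}, together
with the number of bielliptic involutions.

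\begin{cor}\label{count}
The bielliptic curves $X_0^*(N)$ of genus $\geq2$ are those of the $19$ levels
in Theorem \ref{main}. Each of the seven curves of genus $2$ has two bielliptic
involutions, and each of the other twelve has exactly one.
\end{cor}

\section{Automorphism groups}

The following result completes the proof of Theorem \ref{main}.

\begin{prop}
Let $X=X_0^*(N)$ be bielliptic of genus $g\geq2$. Then $\Aut(X)$ is isomorphic
to $(\Z/2\Z)^2$ if $g=2$, and to $\Z/2\Z$ if $g>2$.
\end{prop}

\begin{pf}
By Lemma \ref{signs}, $\Aut(X)$ is a subgroup of $\{\pm1\}^g$. If $g=2$, it
contains two different involutions, so it is the whole group.

Let $g$ be $3$ or $4$. Then $X$ is not hyperelliptic (see the Appendix), and by
Corollary \ref{count} it has a unique bielliptic involution $u$. Suppose that
there is an automorphism $v\neq1,u$. It is an involution, and
$X/\langle v\rangle$ has genus neither $0$ nor $1$. By the Riemann-Hurwitz
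formula, this quotient has genus $2$ and $v$ has $2g-6$ fixed points.

If $g=3$, then $X$ is a plane quartic and $v$ acts on the plane through a
diagonal matrix with entries $\pm1$. Two of these entries are equal, so $v$
fixes a line pointwise. This line meets $X$, whereas $v$ has no fixed points on
$X$. This is a contradiction.

If $g=4$, then exactly two of the four signs of $v$ are $+1$, so $v$ acts on the
differentials with determinant $1$. The same holds for $uv$, which is also
different from $1$ and $u$. Hence, $u$ has determinant $1$. This is a
contradiction, because exactly three of the signs of $u$ are $-1$.
\end{pf}

\section{Appendix}

We collect the genera used above. They are values of the usual genus formula
for $X_0^*(N)$ (cf.\ \cite[\S3]{GL}), and they are tabulated in \cite{GL} for
genus $1$, in \cite{Ha} for genus $2$, and in \cite[Proposition 1]{HSh} for
genera $3$ and $4$. Only the levels that we need are shown.
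$$
\begin{array}{|c|l|}
\hline
g_N^*=1 & 37, 43, 53, 57, 58, 61, 65, 77, 79, 82, 83, 89, 91, 101, 102,\\
        & 118, 123, 131, 138, 141, 142, 143, 145, 155, 190, 210, 238\\ \hline
g_N^*=2 & 106, 122, 129, 158, 166, 215, 390\\ \hline
g_N^*=3 & 178, 183, 246, 249, 258, 290, 303, 318, 430, 455, 510\\ \hline
g_N^*=4 & 370\\ \hline
\end{array}
$$
The theorem of Hasegawa and Hashimoto \cite{HH} states that, for $N$
square-free, no curve $X_0^*(N)$ of genus $\geq3$ is hyperelliptic. We use it
only in Section 5, for the twelve levels in the last two rows.

\end{document}
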